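\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathscr{U}}
\newcommand{\Ud}{\dot{\mathscr{U}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rd}{\dot{\mathcal{R}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Go}{\mathbf{G}^{\mathrm{o}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
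\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}

\title{The crystal of the categorified quantum group from its two halves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Lee's theorem that the self-dual indecomposable 1-morphisms of the categorified quantum group form the bicrystal $B(\widetilde{U}(\g))$. It covers every symmetrizable Kac--Moody algebra, quiver Hecke datum and Henselian local ground ring. Each arrow of the crystal is traced back to an arrow of $B(\infty)$ or $B(-\infty)$ by means of the nilpotency degree of a single dot. No categorification of tensor products is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{CR}, Chuang and Rouquier proved that the functors of an $\mathfrak{sl}_2$-categorification take a simple object either to zero or to an object with simple head and socle. This is how categorical actions give rise to crystals; see \cite{BD} for a survey. For the quiver Hecke algebras of \cite{KL1,KL2,Rou}, the analogous crystal was identified with $B(\infty)$ by Lauda and Vazirani \cite{LV}.

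In \cite{KL3} and \cite{Rou}, two copies of the quiver Hecke category were assembled into a 2-category $\U$. By the nondegeneracy theorem \cite{WebU,Dup}, it categorifies the modified quantized enveloping algebra $\widetilde{U}(\g)$. Kashiwara \cite{Kas} had shown that the crystal of this algebra is likewise assembled from two halves:
\[
B(\widetilde{U}(\g))\cong\bigsqcup_{\lambda\in X}B(-\infty)\otimes T_\lambda\otimes B(\infty).
\]

In \cite[Thm.~7.3.6]{Lee}, Lee proved that the self-dual indecomposable 1-morphisms of the Karoubi envelope $\Ud$ form a $\g\oplus\g$-crystal isomorphic to $B(\widetilde{U}(\g))$. To construct the crystal, Lee extends the theorem of Chuang and Rouquier to arbitrary abelian categories by thick calculus. To identify it, Lee extends the stratifications and Ext-vanishing arguments of Losev and Webster \cite{LW} to Webster's categorified tensor products of lowest and highest weight modules \cite{WebC}, and then passes to a limit. We know of no other proof.

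In this paper, we prove the same theorem (Theorem~\ref{thm:main}) by comparing $\U$ directly with its two halves. Define the length of an indecomposable 1-morphism to be the least number of letters in a word in the $E_j$ and $F_j$ which has it as a summand. Along an $i$-arrow of the crystal, the length goes up or down by one. If it goes up, the arrow is visible among the longest summands, and there $F_i$ acts on the negative half alone. In both $\U$ and the negative half, $\eps_i$ is the nilpotency degree of the dot on $F_i$, and this forces the arrow to come from $B(\infty)$. If the length goes down, we read the arrow backwards, and it comes from $B(-\infty)$. The tensor product rule follows at once.

Beyond the basic relations in $\U$, we quote the spanning and nondegeneracy theorems, the theory of simple modules over quiver Hecke algebras, and Kashiwara's description of $B(\widetilde{U}(\g))$. All of these are inputs to \cite{Lee} as well, and no result proved there is assumed. We need no thick calculus, tensor product categorifications, stratified categories, Ext groups or limits over cyclotomic quotients. Accordingly, we do not reprove Lee's separate results on general abelian categories and on tensor products.

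\subsection{Outline}
Section~\ref{sec:prelim} states the results we quote and reduces the problem to the case of a field.

In Section~\ref{sec:crystal}, we label the indecomposables by pairs and construct their crystal. The ideas in this section are known, and we give direct proofs. The filtration by length comes from \cite[\S3.8]{KL3}; see also \cite[\S5]{WebC} and \cite{Bru}. The construction of strings is a form of Rouquier's isotypic filtration \cite[Prop.~5.6, Thm.~5.8]{Rou}, combined with a degree estimate adapted from \cite[\S5.3]{Lee}.

Section~\ref{sec:bicrystal} contains the new step, Lemma~\ref{lem:key}, and deduces the theorem. Reading $\eps_i$ as the size of a Jordan block is familiar from affine Hecke algebras \cite[Ch.~5]{Kle}. For the star crystal we compare leading summands, as in \cite[\S7.3]{Lee}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The 2-category $\U$}
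Our conventions are those of \cite[\S3]{Lee}. Fix a Cartan datum $(I,\cdot)$ with Kac--Moody algebra $\g$, a weight lattice $X\supset\mathbb{Z}[I]$, and a commutative Henselian local ring $\Bbbk$ with maximal ideal $\mathfrak{m}$ and residue field $k$. Let $\U$ be the graded 2-category attached to any quiver Hecke datum $(Q_{ij})$ and any bubble parameters over $\Bbbk$ \cite{BHLW}, and let $\Ud$ be its additive Karoubi envelope. We allow $I$ to be infinite. Since a diagram has finitely many labels, the results quoted below pass from the finite subsets of $I$ to $I$.

A \emph{word} of length $l$ is a composite of $l$ of the generating 1-morphisms $E_i$, $F_i$. We write $q$ for the degree shift, $\Hom_q$ and $\End_q$ for the spaces of morphisms of all degrees, and $x$ for the dot on $E_i$ or $F_i$, which has degree $i\cdot i>0$. The notation $P\mid Y$ means that some shift of $P$ is a direct summand of $Y$.

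The bar-involution fixes words, inverts $q$ and reverses 2-morphisms. An object isomorphic to its image under it is called \emph{self-dual}, and $\Go$ denotes the set of isomorphism classes of self-dual indecomposable objects, or \emph{orthodox basis}. The antiautomorphism $\ast\colon\U(\lambda,\mu)\to\U(-\mu,-\lambda)$ reverses words and commutes with the bar-involution. It also changes the bubble parameters, which is harmless because we treat all choices at once.

We use the following facts, for which see \cite[\S3]{KL3} and \cite[\S3]{BD}.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} Up to shifts, $E_i$ and $F_i$ are biadjoint. We have $E_iF_j\cong F_jE_i$ for $i\ne j$, and for $m=\langle i,\mu\rangle$,
\[
E_iF_i\one_\mu\cong F_iE_i\one_\mu\oplus[m]_i\one_\mu\quad(m\ge0),\qquad
F_iE_i\one_\mu\cong E_iF_i\one_\mu\oplus[-m]_i\one_\mu\quad(m\le0).
\]
\item\label{U2} The nilHecke algebra $\mathit{NH}_n$ acts on $E_i^n$ and $F_i^n$, with $x_1$ the dot on the leftmost letter. It is a matrix algebra over $\Bbbk[x_1,\dots,x_n]^{S_n}$, in which $\pm x_1^{n-1}x_2^{n-2}\cdots x_{n-1}\tau_{w_0}$ is a diagonal matrix unit. In particular, \emph{$x_1^{n-1}$ acts nontrivially on every nonzero $\mathit{NH}_n$-module}. We have $E_i^n\cong[n]_i!E_i^{(n)}$ and $F_i^n\cong[n]_i!F_i^{(n)}$, where $E_i^{(n)}$ and $F_i^{(n)}$ are self-dual and are biadjoint up to shifts.
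\item\label{U3} (Spanning.) The commutative $\Bbbk$-algebra $\Pi_\lambda=\End_q(\one_\lambda)$ is generated by bubbles of positive degree. Let $u,u'\in\U(\lambda,\mu)$ be words. For each matching of their letters compatible with labels and orientations, choose a diagram with the least number of crossings, and a point on each strand. These diagrams, with any numbers of dots at the chosen points, span $\Hom_q(u,u')$ over $\Pi_\lambda$.
\item\label{U4} (Nondegeneracy.) If $\Bbbk$ is a field, the canonical map $\widetilde{U}_{\mathbb{Z}}(\g)\to K_0(\Ud)$ is injective.
\end{enumerate}

\begin{remark}
By \cite[Thm.~1.2]{KL3}, \ref{U4} follows from the linear independence of the Khovanov--Lauda spanning set. This is \cite[Thm.~A]{WebU}, where the integers $i\cdot i/2$ are assumed invertible. As noted in \cite[\S6]{Lee}, the assumption can be dropped. Indeed, the ring of generic parameters is a domain of characteristic zero. The spanning set is independent over its fraction field, so it is a basis over the ring itself and after any base change.
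\end{remark}

\subsection{Reduction to a field}
By \ref{U3}, every space $\Hom_q(Y,Y')$ is bounded below in degree. In particular, $q^sY\not\cong Y$ if $s\ne0$ and $Y\ne0$. We will use the following observation twice.
\begin{enumerate}[label=(N)]
\item\label{N} If a graded ring is bounded below and $N$ is an ideal generated by central homogeneous elements of positive degree, then its degree zero part $N_0$ is nilpotent.
\end{enumerate}
Indeed, $N^s$ lies in positive degrees for $s\gg0$.

Fix $\lambda\in X$. Take the quotient of $\U(\lambda,\mu)$ by the ideal generated by $\mathfrak{m}$ and the positive degree part of $\Pi_\lambda$, and let $\K_\mu$ be its additive Karoubi envelope. The left action of $\Ud$ and the bar-involution descend to $\K=\bigoplus_\mu\K_\mu$.

\begin{lemma}\label{lem:reduction}
The categories $\Ud(\lambda,\mu)$ and $\K_\mu$ are Krull--Schmidt, and the functor $\Ud(\lambda,\mu)\to\K_\mu$ is bijective on isomorphism classes.
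\end{lemma}

\begin{proof}
Let $A=\End_q(Y)$ for a finite direct sum $Y$ of shifted words, and let $N$ be the ideal generated by the positive degree part of $\Pi_\lambda$. Then $N_0$ is nilpotent by \ref{N}, and $A_0/N_0$ is a finite $\Bbbk$-algebra by \ref{U3}. Hence the map from $A_0$ onto the finite-dimensional algebra $k\otimes_\Bbbk A_0/N_0$ has its kernel in the Jacobson radical. Idempotents lift along this map because $\Bbbk$ is Henselian. So the functor is full, is essentially surjective and reflects isomorphisms, and the endomorphism rings on both sides are semiperfect.
\end{proof}

The category $\K$ is the same for $\Bbbk$ and for $k$. Thus base change to $k$ is a bijection on isomorphism classes of 1-morphisms of $\Ud$, and it respects direct sums, shifts, composition and both involutions. The bicrystal will be defined in terms of these operations alone. \emph{From now on we therefore assume $\Bbbk=k$}, and we identify $\Go(\Ud(\lambda,\mu))$ with $\Go(\K_\mu)$.

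For an indecomposable object $P$ of a graded Krull--Schmidt category, let $L_P=\Hom_q(-,P)/\rad$ be the associated simple module. A homogeneous map $Y\to P$ is nonzero in $L_P(Y)$ exactly when it is a split epimorphism. So $L_P(Y)\ne0$ if and only if $P\mid Y$.

To \emph{kill} a shift-stable class of indecomposables is to take the quotient by all morphisms factoring through direct sums of them. The quotient is again Krull--Schmidt. The other indecomposables remain indecomposable and pairwise non-isomorphic, and their endomorphism rings keep the same residue rings.

\subsection{Quiver Hecke algebras}
Let $\Rd^\pm=\bigoplus_{\nu\in\mathbb{N}[I]}\Rd^\pm(\nu)$ be the additive Karoubi envelopes of the two quiver Hecke categories. We write their generating objects as words in the $E_i$ and in the $F_i$, respectively. They map to $\Ud$ compatibly with dots and with both involutions. We need three facts about $\Rd^-$.
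\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The self-dual indecomposables form a basis of $K_0(\Rd^-)\cong U^-_{\mathbb{Z}}$. The graded simple modules are finite-dimensional and absolutely simple \cite{KL1,KL2}.
\item\label{R2} The self-dual indecomposables can be labelled $G^-(b)$, $b\in B(\infty)$, compatibly with weights and so that
\[
G^-(\tf_ib)\mid F_iG^-(b),\qquad G^-(b)^\ast\cong G^-(b^\ast),
\]
where $b\mapsto b^\ast$ is Kashiwara's involution.
\item\label{R3} Put $L_b=L_{G^-(b)}$. Then $x^{\eps_i(b)}$ acts as zero on $L_b(F_iY)$ for every $Y\in\Rd^-$.
\end{enumerate}
The module $L_b(F_i-)$ is the usual restriction $e_iL_b$, whose socle is $L_{\te_ib}$ up to shift. Thus \ref{R2} is part of the theorem of Lauda and Vazirani \cite[\S7]{LV}; see \cite[\S5]{KOP} and \cite[\S1.7]{TW} for general $Q_{ij}$, and the latter for the statement about $\ast$.\footnote{The reflection in these references differs from $\ast$ by signs on crossings of distinct labels, which is an inner automorphism.} Fact \ref{R3} is the criterion for a simple module to factor through a cyclotomic quotient \cite[\S2]{LV}. It holds because, for $n=\eps_i(b)$, the module $L_b$ is a quotient of an induced module $M\circ L(i^n)$ with $e_iM=0$. Then $e_iL_b$ is a quotient of $M\circ e_iL(i^n)$, and $x^n=0$ on the simple nilHecke module $L(i^n)$.

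The same facts hold for $\Rd^+$, with objects $G^+(a)$ for $a\in B(-\infty)$ and with $E_i,\te_i,\varphi_i$ in place of $F_i,\tf_i,\eps_i$. By absolute simplicity, the outer tensor product of $G^-(b)$ and $G^+(a)$ is the projective cover of an absolutely simple module. Hence
\begin{equation}\label{eq:local}
\big(\End_q(G^-(b))\otimes_k\End_q(G^+(a))\big)_0\ \text{ is local with residue field }k.
\end{equation}
We write $|a|,|b|\in\mathbb{N}$ for the heights of $\wt a$ and $-\wt b$.

\section{The crystal of the orthodox basis}\label{sec:crystal}

\subsection{Leading summands}
The \emph{length} $\ell(P)$ of an indecomposable $P\in\K$ is the least length of a word $u$ with $P\mid u$. A diagram has an even number of endpoints, so the lengths of all such words have the same parity. Consequently, for indecomposable $P$ and $P'$,
\begin{equation}\label{eq:pm}
P'\mid F_iP\ \text{ and }\ P\mid E_iP'\quad\Longrightarrow\quad\ell(P')=\ell(P)\pm1.
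\end{equation}

\begin{proposition}\label{prop:leading}
For $a\in B(-\infty)$ and $b\in B(\infty)$, there is a self-dual indecomposable $G(a,b)\in\K$ of length $|a|+|b|$ such that each of
\[
G^-(b)G^+(a)\one_\lambda\qquad\text{and}\qquad G^+(a)G^-(b)\one_\lambda
\]
is the direct sum of $G(a,b)$ and shorter indecomposables. The residue ring of $\End(G(a,b))$ is $k$. Every indecomposable of $\K$ is a shift of $G(a,b)$ for a unique pair $(a,b)$.
\end{proposition}

\begin{proof}
We treat the pairs with $|a|+|b|=l$ and the indecomposables of length $l$ by induction on $l$. Let $\K'$ be obtained by killing the indecomposables of length less than $l$, and put $Y_{a,b}=G^-(b)G^+(a)\one_\lambda$. The classes of all the $Y_{a,b}$ are linearly independent over $\mathbb{Z}[q^{\pm1}]$, by \ref{U4}, \ref{R1} and the triangular decomposition $U^-\otimes U^+\cong\widetilde{U}(\g)1_\lambda$ \cite[\S23.2]{Lus}. By induction, those with $|a|+|b|<l$ span the kernel of $K_0(\K)\to K_0(\K')$. So those with $|a|+|b|=l$ are nonzero in $\K'$, and no two of them are isomorphic there up to shift.

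Apply \ref{U3} to two words of length $l$ in which every $F$ stands to the left of every $E$. A matching with a cap can be drawn with all caps below all cups. It then factors through a shorter word and vanishes in $\K'$. A matching without caps can be drawn as a diagram of $\Rd^-$ beside a diagram of $\Rd^+$. Hence, for $|a|+|b|=l$, the ring $\End_{\K'}(Y_{a,b})$ is a nonzero quotient of the ring \eqref{eq:local}. Thus $Y_{a,b}$ has exactly one indecomposable summand $G(a,b)$ of length $l$, with residue ring $k$, and its other summands are shorter. Since $Y_{a,b}$ is self-dual and the bar-involution preserves length, $G(a,b)$ is self-dual.

By \ref{U1}, exchanging adjacent letters $E_i$ and $F_j$ in a word of length $l$ does not change its isomorphism class in $\K'$. So every indecomposable of length $l$ is, up to shift, a summand of some $Y_{a,b}$ with $|a|+|b|=l$. Moreover, $[G^+(a)]$ and $[G^-(b)]$ are $\mathbb{Q}(q)$-linear combinations of words of lengths $|a|$ and $|b|$. Hence the two products in the statement have the same class in the free module $K_0(\K')$, and so are isomorphic in $\K'$.
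\end{proof}

\subsection{Strings}
Fix $i\in I$ and omit it from $E_i$, $F_i$, $\eps_i$, $\varphi_i$, $\te_i$, $\tf_i$ and the quantum binomials. For an indecomposable $P\in\K_\mu$, set
\[
\eps(P)=\sup\{n: P\mid F^nY\text{ for some }Y\in\K\},\qquad
\varphi(P)=\sup\{n: P\mid E^nY\text{ for some }Y\in\K\},
\]
and $d(P)=\langle i,\mu\rangle+2\eps(P)$. These are invariant under shifts and the bar-involution.

\begin{lemma}\label{lem:d}
Let $P,P'\in\K$ be indecomposable. Then $\eps(P)<\infty$. If $P'\mid FP$ or $P'\mid EP$, then $d(P')\ge d(P)$.
\end{lemma}

\begin{proof}
Suppose $P\mid F^{n+1}Z$, and put $Y=F^nZ$. By \ref{U2}, $x^n$ is nonzero on $L_P(FY)$. So $1_P=h\circ x^n\circ g$ for some homogeneous $g\colon P\to FY$ and $h\colon FY\to P$. By adjunction, $h=\kappa\circ F(h')$, where $\kappa\colon FEP\to P$ is the counit. The naturality of $x$ gives
\[
1_P=\kappa\circ x^n\circ\big(F(h')\circ g\big).
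\]
The last factor lies in $\Hom_q(P,FEP)$, which is bounded below and depends only on $P$. Comparing degrees bounds $n$.

Now let $P\mid F^nY$ with $n=\eps(P)$. If $P'\mid FP$, then $\eps(P')\ge n+1$. If $P'\mid EP$ and $n>0$, then \ref{U1} gives $P'\mid F^nEY$ or $P'\mid F^{n-1}Y$. So $\eps(P')\ge n-1$, which also holds for $n=0$. In both cases $d(P')\ge d(P)$.
\end{proof}

\begin{proposition}\label{prop:strings}
The set $\Go(\K)$ is partitioned into finite sequences $(P_0,\dots,P_r)$, called \emph{$i$-strings}, with the following properties. We put $P_n=0$ unless $0\le n\le r$.
\begin{enumerate}[(i),font=\normalfont]
\item\label{S1} For $0\le n\le r$, we have $\eps(P_n)=n$, $\varphi(P_n)=r-n$ and $d(P_n)=r$.
\item\label{S2} For $0\le n\le r$, up to indecomposable summands with $d>r$,
\[
F^{(m)}P_n\cong\qbinom{n+m}{m}P_{n+m},\qquad E^{(m)}P_n\cong\qbinom{r-n+m}{m}P_{n-m}.
\]
\item\label{S3} For $0\le n<r$, $x^n$ is nonzero on $L_{P_{n+1}}(FP_n)$. For $0<n\le r$, $x^{r-n}$ is nonzero on $L_{P_{n-1}}(EP_n)$.
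\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_0\in\Go(\K_\mu)$ satisfy $\eps(P_0)=0$, and put $r=d(P_0)=\langle i,\mu\rangle$. Let $\K'$ be obtained by killing the indecomposables with $d>r$. By Lemma~\ref{lem:d}, $E$ and $F$ act on $\K'$. There $P_0\ne0$, while $EP_0=0$ because its summands have $d\ge r+2$. So $r\ge0$ by \ref{U1}, and the $\mathfrak{sl}_2$ relations in $K_0(\K')$ give
\begin{equation}\label{eq:sl2}
[E^{(m)}F^{(n)}P_0]=\qbinom{r-n+m}{m}[F^{(n-m)}P_0]\qquad(0\le m\le n).
\end{equation}
Taking $m=n$ and using adjunction, we see that $F^{(n)}P_0\ne0$ in $\K'$ if and only if $n\le r$.

We claim that $F^{(n)}P_0$ is indecomposable in $\K'$ for $n\le r$. Let $u=F^{(n)}\one_\mu$, and let $v$ be its right adjoint. By \ref{U1}, $vu$ is a summand of a direct sum of shifted words $F^sE^s\one_\mu$, and those with $s>0$ annihilate $P_0$ in $\K'$. So there are homogeneous 2-morphisms $\alpha_t\colon\one_\mu\to vu$ and $\beta_t\colon vu\to\one_\mu$ such that $\sum_t\alpha_t\beta_t$ acts as the identity on $vuP_0$. Every $f\colon P_0\to vuP_0$ in $\K'$ therefore equals $\sum_t\alpha_t\circ(\beta_tf)$, with $\beta_tf\in\End_q(P_0)$. By adjunction, this says that the algebra homomorphism
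\[
\End_q(u)\otimes_k\End_q(P_0)\longrightarrow\End_q(uP_0)
\]
is onto, where the last two algebras are taken in $\K'$. By \ref{U2} and \ref{U3}, $\End_q(u)$ is a quotient of $k[x_1,\dots,x_n]^{S_n}\otimes\Pi_\mu$. Its image is thus central and generated in positive degrees. By \ref{N}, $\End_{\K'}(uP_0)$ modulo a nilpotent ideal is a quotient of the local ring $\End_{\K'}(P_0)$. This proves the claim.

For $n\le r$, let $P_n$ be the unique indecomposable summand of $F^{(n)}P_0$ that survives in $\K'$. It is self-dual by uniqueness. Lemma~\ref{lem:d} gives $d(P_n)=r$, so $\eps(P_n)=n$. Part \ref{S2} follows from \eqref{eq:sl2} and the product formula for divided powers.

Conversely, let $P\in\Go(\K)$ and $n=\eps(P)$. Then $P\mid F^{(n)}P_0$ for some $P_0\in\Go(\K)$, and $\eps(P_0)=0$ by the maximality of $n$. Thus $d(P)=d(P_0)$, so $P$ is a shift of $P_n$, and $P=P_n$ by self-duality. By \ref{S2}, $P_0$ can be recovered from $E^{(n)}P$. Hence the strings partition $\Go(\K)$.

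Since $P_n\mid E^{r-n}P_r$, we have $\varphi(P)\ge\eps(P)+\langle i,\mu\rangle$ for all $\mu$ and all $P\in\Go(\K_\mu)$. The whole argument applies with $E$ and $F$ exchanged, and then gives $\eps(P)\ge\varphi(P)-\langle i,\mu\rangle$. This completes \ref{S1}.

For $n<r$, the $\mathit{NH}_{n+1}$-module $L_{P_{n+1}}(FF^nP_0)$ is nonzero, so $x^n$ acts nontrivially on it by \ref{U2}. Now $F^nP_0$ is a sum of shifts of $P_n$ and of indecomposables $Y$ with $d(Y)>r$. For the latter, $L_{P_{n+1}}(FY)=0$ by Lemma~\ref{lem:d}. This proves the first half of \ref{S3}. The second half follows in the same way from $EE^{r-n}P_r$.
\end{proof}

Put $\wt P=\mu$ for $P\in\Go(\K_\mu)$, and put $\tf P_n=P_{n+1}$ and $\te P_n=P_{n-1}$ along each $i$-string. As $i$ varies, this makes $\Go(\K)$ a seminormal crystal. Parts \ref{S1} and \ref{S2} give a test for its arrows.

\begin{corollary}\label{cor:test}
Let $P,P'\in\Go(\K)$. If $P'\mid FP$, then $\eps(P')\ge\eps(P)+1$, with equality if and only if $P'=\tf P$. If $P'\mid EP$, then $\varphi(P')\ge\varphi(P)+1$, with equality if and only if $P'=\te P$.
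\end{corollary}

\begin{remark}
This is the crystal of \cite[\S5]{Lee}, which is characterized there by our formula for $\eps$ and by \ref{S2}. One can also compare directly with its definition by the socles of the modules $EL_P=L_P(F-)$. Suppose that a shift of $L_{P'}$ embeds in $EL_P$. Then $P\mid FP'$. By adjunction, $FL_{P'}=L_{P'}(E-)$ maps onto a shift of $L_P$, so $P'\mid EP$. Hence $d(P')=d(P)$ by Lemma~\ref{lem:d}, and $P'=\te P$.
\end{remark}

\section{Identification of the bicrystal}\label{sec:bicrystal}

\subsection{The tensor product rule}
We keep $\lambda$ and $i$ fixed. As in \cite{Lee}, tensor factors are written in the order opposite to that of \cite{Kas}. Let $z=a\otimes t_\lambda\otimes b\in B(-\infty)\otimes T_\lambda\otimes B(\infty)$. Its weight is $\mu=\wt a+\lambda+\wt b$, and the tensor product rule reads
\begin{gather}
\eps(z)=\max\big(\eps(b),\,\varphi(a)-\langle i,\mu\rangle\big),\qquad\varphi(z)=\eps(z)+\langle i,\mu\rangle,\label{eq:eps}\\
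\tf z=\begin{cases}
a\otimes t_\lambda\otimes\tf b&\text{if }\eps(b)>\varphi(a)-\langle i,\mu\rangle,\\
\tf a\otimes t_\lambda\otimes b&\text{otherwise.}
\end{cases}\label{eq:f}
\end{gather}
Set $G(z)=G(a,b)$. By Proposition~\ref{prop:leading}, $G$ is a weight-preserving bijection onto $\Go(\K)$.

\begin{lemma}\label{lem:easy}
We have $G(a,\tf b)\mid FG(a,b)$ and $G(\te a,b)\mid EG(a,b)$. Consequently, $\eps(G(a,b))\ge\eps(b)$ and $\varphi(G(a,b))\ge\varphi(a)$.
\end{lemma}

\begin{proof}
By \ref{R2}, $G(a,\tf b)\mid FG^-(b)G^+(a)\one_\lambda$. Since $G(a,\tf b)$ has length $|a|+|b|+1$, it cannot occur in $FY$ when $\ell(Y)<|a|+|b|$. So it occurs in $FG(a,b)$. The statement for $E$ follows in the same way from the product in the other order. The inequalities follow by iteration.
\end{proof}

The next lemma shows that every arrow of $\Go(\K)$ comes from one of the two halves.

\begin{lemma}\label{lem:key}
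Let $P=G(a,b)$.
\begin{enumerate}[(i),font=\normalfont]
\item\label{K1} If $\tf P\ne0$ and $\ell(\tf P)=\ell(P)+1$, then $\tf P=G(a,\tf b)$ and $\eps(P)=\eps(b)$.
\item\label{K2} If $\te P\ne0$ and $\ell(\te P)=\ell(P)+1$, then $\te P=G(\te a,b)$ and $\varphi(P)=\varphi(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove \ref{K1}. Put $P'=\tf P$, $n=\eps(P)$ and $\nu=i-\wt b$, and consider the $\Rd^-(\nu)$-module
\[
M(Y)=L_{P'}\big(YG^+(a)\one_\lambda\big).
\]
Since $P$ is a summand of $G^-(b)G^+(a)\one_\lambda$, Proposition~\ref{prop:strings}\,\ref{S3} shows that $x^n$ is nonzero on $M(FG^-(b))$.

For $c\in B(\infty)$ of weight $-\nu$, we have $\ell(P')=|a|+|c|$. So by Proposition~\ref{prop:leading}, $M(G^-(c))$ is one-dimensional if $P'=G(a,c)$, and is zero otherwise. As $M\ne0$, it follows that $P'=G(a,c)$ for a unique $c$, and that $M$ is the simple module $L_c$. Now \ref{R3} gives $\eps(c)\ge n+1$.

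In particular $\te c\ne0$. Put $P''=G(a,\te c)$. By Lemma~\ref{lem:easy} and Corollary~\ref{cor:test}, we have $P'\mid FP''$ and
\[
n+1=\eps(P')\ge\eps(P'')+1\ge\eps(\te c)+1=\eps(c)\ge n+1.
\]
Equality holds throughout, so $\tf P''=P'=\tf P$ and $P''=P$. Hence $b=\te c$ and $\eps(b)=n$.

The proof of \ref{K2} is the same, with the $\Rd^+(i+\wt a)$-module $Y\mapsto L_{\te P}(YG^-(b)\one_\lambda)$.
\end{proof}

\begin{proposition}\label{prop:left}
The map $G\colon B(-\infty)\otimes T_\lambda\otimes B(\infty)\to\bigsqcup_{\mu\in X}\Go(\Ud(\lambda,\mu))$ is an isomorphism of crystals.
\end{proposition}

\begin{proof}
Let $z=a\otimes t_\lambda\otimes b$ and $P=G(z)$. Lemma~\ref{lem:easy} and \eqref{eq:eps} give $\eps(P)\ge\eps(z)\ge0$. If the $i$-string of $P$ has one element, then $\eps(P)=0=\eps(z)$. Otherwise $P$ is an endpoint of an $i$-arrow. By \eqref{eq:pm}, one of the two parts of Lemma~\ref{lem:key} applies at the shorter end of this arrow. The resulting equality for $\eps$ or $\varphi$ also holds at the longer end, since both of its sides increase by one. So $\eps(P)=\eps(b)$ or $\varphi(P)=\varphi(a)$, and in either case $\eps(P)\le\eps(z)$. Therefore $G$ preserves $\eps$, and hence $\varphi$.

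Suppose $z'=\tf z\ne0$, so that $\eps(G(z'))=\eps(G(z))+1$ and $\varphi(G(z))=\varphi(G(z'))+1$. By Lemma~\ref{lem:easy}, we have $G(z')\mid FG(z)$ in the first case of \eqref{eq:f}, and $G(z)\mid EG(z')$ in the second. In both cases, Corollary~\ref{cor:test} gives $G(z')=\tf G(z)$. If $\tf z=0$, then we are in the second case and $\varphi(z)=\varphi(a)=0$, so $\tf G(z)=0$. Thus the bijection $G$ commutes with $\tf$, and hence with $\te$.
\end{proof}

\subsection{The star crystal}
We now let $\lambda$ vary. Kashiwara \cite[Thm.~3.1.1, Cor.~4.3.3]{Kas} identifies the $\g$-crystal $B(\widetilde{U}(\g))$ with $\bigsqcup_\lambda B(-\infty)\otimes T_\lambda\otimes B(\infty)$, and shows that its involution $\ast$ is given by
\begin{equation}\label{eq:star}
(a\otimes t_\lambda\otimes b)^\ast=a^\ast\otimes t_{-\mu}\otimes b^\ast,\qquad\mu=\wt a+\lambda+\wt b.
\end{equation}
The second $\g$-crystal structure on $B(\widetilde{U}(\g))$ is the conjugate of the first by $\ast$. On the orthodox basis, the second structure is defined like the first, with a 1-morphism $u$ acting by $P\mapsto Pu^\ast$. Since $(Pu^\ast)^\ast=uP^\ast$, it too is the conjugate of the first by $\ast$.

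\begin{theorem}[{\cite[Thm.~7.3.6]{Lee}}]\label{thm:main}
For every symmetrizable Kac--Moody algebra $\g$, every commutative Henselian local ring $\Bbbk$, and every choice of quiver Hecke datum and bubble parameters over $\Bbbk$, the map
\[
G\colon B(\widetilde{U}(\g))\longrightarrow\bigsqcup_{\lambda,\mu\in X}\Go(\Ud(\lambda,\mu))
\]
is an isomorphism of $\g\oplus\g$-crystals.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction}, we may work over $k$. By Proposition~\ref{prop:left}, $G$ is an isomorphism for the first structures, so we need only check that it commutes with $\ast$. Let $z=a\otimes t_\lambda\otimes b$ have weight $\mu$. By \ref{R2},
\[
\big(G^-(b)G^+(a)\one_\lambda\big)^\ast\cong G^+(a^\ast)G^-(b^\ast)\one_{-\mu}.
\]
As $\ast$ preserves length, the longest indecomposable summand of the left side is $G(z)^\ast$. By Proposition~\ref{prop:leading} and \eqref{eq:star}, that of the right side is $G(z^\ast)$. Hence $G(z)^\ast\cong G(z^\ast)$.
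\end{proof}

\end{document}
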